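\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Robust Algebras, Amenability, and Solid Closure in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the robust algebras of Hochster and Zhang in dimension two. To every infinite connected covering of the complete graph on four vertices we attach a faithfully flat algebra over a regular local ring of dimension two, in equal or mixed characteristic. We prove that this algebra is robust if and only if the covering graph is amenable, and that its top local cohomology otherwise has content 0. In particular, a regular sequence of length two need not be a Q-sequence. Hochster and Zhang observed that the opposite conclusion would identify robust closure with solid closure in dimension two and equal characteristic 0, and left that identification open. We prove it by a different method, with no grading or finite length hypothesis.
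\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $x_1,\dots,x_d$ generate a proper ideal $I$ of a commutative ring $S$. Following Hochster and Huneke \cite{HH09}, they form a Q-\emph{sequence} if no module $S/(x_1^t,\dots,x_d^t)$ can be filtered by fewer than $t^d$ quotients of $S/I$. An algebra over a complete local domain $R$ is \emph{robust} if every system of parameters of $R$ becomes a Q-sequence in it. Hochster and Zhang \cite{HZ18} used robust forcing algebras to define a closure operation without reference to the characteristic. They proved that it is tight closure for ideals of complete local domains of characteristic $p>0$. In equal characteristic 0 it is contained in solid closure \cite{Hoc94}, and Roberts' example \cite{Rob94} makes the inclusion strict in dimension three.

Dimension two is the first case that this leaves undecided. There, solidity is equivalent to the existence of a map to a big Cohen--Macaulay algebra \cite[Theorem 12.5]{Hoc94}. So the two closures would agree if every regular sequence of length two were a Q-sequence. This is clear in Noetherian rings, but big Cohen--Macaulay algebras are rarely Noetherian. Both the statement about regular sequences and the equality of the closures are recorded as open in \cite[\S5]{HZ18}. We show that the first is false and the second is true. The failure of the first is governed by amenability.

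\begin{thm}[Theorem \ref{main-amen}]\label{A}
Let $V$ be a complete discrete valuation ring with uniformizer $x$ and algebraically closed residue field, and let $A=V[[y]]$. To every infinite connected covering graph $\cT$ of the complete graph on four vertices one can attach a faithfully flat $A$-algebra $B_{\cT}$ with the following properties.
\begin{enumerate}
\item[(a)] If $\cT$ is amenable, then $B_{\cT}$ is a robust $A$-algebra.
\item[(b)] If $\cT$ is not amenable, then the regular sequence $x,y$ has content $0$ in $B_{\cT}$. In particular, it is not a Q-sequence.
\end{enumerate}
\end{thm}

Infinite cyclic coverings fall under (a), and the trivalent tree falls under (b).

\begin{thm}[Theorem \ref{main-solid} and Corollary \ref{closures}]\label{B}
Over a complete local domain of dimension two that contains a field, a generic forcing algebra is robust if and only if it is solid. Hence robust closure and solid closure agree for finitely generated modules over every Noetherian ring of dimension at most two that contains a field.
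\end{thm}

For rings of this kind, Theorem \ref{B} also answers the questions on persistence and tensor products in \cite[\S8]{HZ18}. The closest earlier results in characteristic 0 are those of Brenner \cite{Bre04} and Brenner and St\"abler \cite{BS13}. They describe solid closure in \emph{graded} rings of dimension two, by means of vector bundles on curves. Q-sequences and quasilength have been studied further in \cite{Str23, HS26, Jia26}. Hochster and Strahan \cite{HS26} prove that parameters form Q-sequences in rings with a weakly lim Cohen--Macaulay sequence, and remark that big Cohen--Macaulay algebras do not seem to suffice for this. Theorem \ref{A}(b) exhibits an obstruction: even a faithfully flat algebra can have content 0.

Our arguments are specific to dimension two. They do not settle the conjecture that every system of parameters is a Q-sequence, nor the behavior of robust closure in higher dimension.

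In \S\ref{prel} we fix terminology. In \S\ref{rank} we show that content is detected by rank functions. These are a variant of Sylvester module rank functions \cite{Sch85}, and we produce them by the Hahn--Banach method that is familiar from \cite{GH76}.

In \S\ref{cover} we construct $B_{\cT}$ as the ring of functions on a covering of a formal surface along its dual graph. Such coverings go back to the work of Tate and Mumford \cite{Mum72}.

In \S\ref{amen} we prove Theorem \ref{A}. A rank function defines intersection numbers on the covering, and these define an invariant measure on $\cT$. The guiding analogy is the theorem of Block and Weinberger \cite{BW92} that the fundamental class of a graph vanishes in uniformly finite homology exactly when the graph is not amenable.

In \S\ref{solid} we prove Theorem \ref{B} by a quantitative reduction to characteristic $p$. That section is independent of \S\S\ref{rank}--\ref{amen}. In \S\ref{qu} we list some questions.

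\section{Preliminaries}\label{prel}

Let $S$ be a commutative ring, let $I=(x,y)$, and put $I_t=(x^t,y^t)$. Let $\mathcal C$ be the class of finitely generated $S$-modules that are killed by a power of $I$.

\begin{defn}[{\cite{HH09}}]
The \emph{quasilength} $\cL_I(M)$ of $M\in\mathcal C$ is the least number of factors in a filtration of $M$ by quotients of $S/I$. The \emph{content} of $x,y$ in $S$ is
\[
\fh=\fh^2_{x,y}(S)=\inf_{t\ge1}\ \cL_I(S/I_t)/t^2 .
\]
\end{defn}

The infimum is also a limit \cite[Theorem 2.4]{HH09}. We always have $\cL_I(S/I_t)\le t^2$, so $x,y$ is a Q-sequence exactly when $\fh=1$. Quasilength is subadditive on short exact sequences, and it does not increase on passage to a quotient or under base change.

We write $\ell$ for length over a fixed ring mapping to $S$. If an ideal $J$ with $S/J\in\mathcal C$ kills a module $M$, then multiplying a filtration of $S/J$ into $M$ gives
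\begin{equation}\label{lengthbound}
\ell(M)\le \cL_I(S/J)\,\ell(M/IM).
\end{equation}

\begin{defn}[{\cite{Hoc94, HZ18}}]
Let $(R,\fm)$ be a complete local domain of dimension $d$. An $R$-algebra $S$ is \emph{solid} if there is an $R$-linear map $\lambda:S\to R$ with $\lambda(1)\ne0$.

Let $N\subseteq M$ be finitely generated modules. Present $M/N$ as the cokernel of an $a\times b$ matrix $\alpha$, and represent an element of $M$ by $u\in R^a$. The corresponding \emph{generic forcing algebra} is $R[Z_1,\dots,Z_b]/(\alpha Z-u)$. The \emph{solid closure} $N^\bigstar$ consists of the elements whose generic forcing algebra is solid. Let $N^\square$ be the submodule generated by $N$ and the elements whose generic forcing algebra is robust. The \emph{robust closure} $N^\blacksquare$ is obtained by iterating $N\mapsto N^\square$ until it stabilizes.

Over any Noetherian ring, both closures are tested after base change to the quotients by minimal primes of the completions at maximal ideals.
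\end{defn}

An algebra $S$ is solid if and only if $H^d_{\fm}(S)\neq0$ \cite[Corollary 2.4]{Hoc94}. If even one system of parameters is a Q-sequence in $S$, then $S$ is solid \cite[\S5]{HZ18}. Solid closure is an idempotent operation on submodules, and it persists under all homomorphisms of Noetherian rings \cite[\S5]{Hoc94}.

Finally, we recall amenability. The three perfect matchings of the complete graph $K_4$ lift to any covering graph $\cT$. They give involutions $\tau_1,\tau_2,\tau_3$ of the vertex set, which we also denote by $\cT$. The neighbors of a vertex $w$ are the three distinct vertices $\tau_iw$.

\begin{defn}
The graph $\cT$ is \emph{amenable} if for all $N$ and all $\epsilon>0$ there is a finite nonempty set $F\subseteq\cT$ whose $N$-neighborhood has at most $(1+\epsilon)|F|$ vertices.
\end{defn}

By a \emph{measure} we mean a finitely additive function from all subsets of $\cT$ to $[0,\infty)$. F{\o}lner's theorem for group actions \cite{Ros73} says that $\cT$ is amenable if and only if it carries a nonzero measure that is invariant under the $\tau_i$.

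\section{Content and rank functions}\label{rank}

We keep the notation $S$, $I$, $\mathcal C$ and $\fh$ of \S\ref{prel}.

\begin{defn}
A \emph{rank function} is a function $\rho:\mathcal C\to[0,\infty)$ on isomorphism classes that is additive on direct sums and satisfies $\rho(M)\le\rho(M')+\rho(M'')$ for every exact sequence $M'\to M\to M''\to0$ in $\mathcal C$.
\end{defn}

Taking $M''=0$ shows that $\rho$ does not increase on passage to a quotient.

\begin{prop}\label{duality}
There is a rank function $\rho$ with $\rho(S/I)\le1$ and $\rho(S/I_t)\ge\fh t^2$ for all $t$.
\end{prop}

\begin{proof}
Put $\cL^\infty(M)=\lim_n\cL_I(M^{\oplus n})/n$. The limit exists by subadditivity. We first prove two inequalities.

Filter $S/I_{nt}$ by the powers of $I_t$. The factors are quotients of $(S/I_t)^{\oplus r}$ for $r=1,2,\dots,n,\dots,2,1$. Hence $\fh n^2t^2\le n^2\cL^\infty(S/I_t)+o(n^2)$, and so
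\begin{equation}\label{stable1}
\fh t^2\le\cL^\infty(S/I_t).
\end{equation}

Next let $M'\to M\to M''\to0$ be exact. The submodules $M^{\oplus i}\oplus\operatorname{Im}(M')\oplus0$ filter $M^{\oplus n}$. The factors are a quotient of $M'$, then $n-1$ quotients of $M''\oplus M'$, and then $M''$. Thus $\cL^\infty(M)\le\cL_I(M'\oplus M'')$. Applying this to direct sums of copies of the sequence gives
\begin{equation}\label{stable2}
\cL^\infty(M)\le\cL^\infty(M'\oplus M'').
\end{equation}

Let $\mathcal V$ be the Grothendieck group of $(\mathcal C,\oplus)$, tensored with $\mathbb Q$. Let $\mathcal K\subseteq\mathcal V$ be the convex cone generated by the elements $[M']+[M'']-[M]$ for exact sequences as above. It contains every class $[M']$, and it contains $\cL_I(M)[S/I]-[M]$ for every $M$. Therefore
\[
P(\xi)=\inf\{r\in\mathbb Q_{\ge0}: r[S/I]-\xi\in\mathcal K\}
\]
is a finite sublinear function on $\mathcal V$.

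We claim that $P([M_0])\ge\cL^\infty(M_0)$ for all $M_0\in\mathcal C$. Suppose that $r[S/I]-[M_0]\in\mathcal K$. Clearing denominators, we find integers $n\ge1$ and $m=nr$, an exact sequence $M'\to M\to M''\to0$, and a module $X\in\mathcal C$ such that
\[
M_0^{\oplus n}\oplus M'\oplus M''\oplus X\cong(S/I)^{\oplus m}\oplus M\oplus X.
\]
Put $C=M\oplus X$. By \eqref{stable2}, for every $Y\in\mathcal C$ we have
\[
\cL^\infty(M_0^{\oplus n}\oplus C\oplus Y)\le\cL^\infty((S/I)^{\oplus m}\oplus C\oplus Y).
\]
Using this $l$ times gives $ln\,\cL^\infty(M_0)\le lm+\cL^\infty(C)$. Letting $l\to\infty$ proves the claim.

By the Hahn--Banach theorem there is a $\mathbb Q$-linear map $\rho_t:\mathcal V\to\mathbb R$ with $\rho_t\le P$ that agrees with $P$ at $[S/I_t]$. Since $P$ vanishes on $-\mathcal K$, the map $\rho_t$ is a rank function, and $\rho_t\le\cL_I$. By the claim and \eqref{stable1}, $\rho_t(S/I_t)\ge\fh t^2$. If $s$ divides $t$, then $S/I_t$ is filtered by $(t/s)^2$ quotients of $S/I_s$, so $\rho_t(S/I_s)\ge\fh s^2$. Take for $\rho$ the limit of $\rho_{n!}$ along a nonprincipal ultrafilter.
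\end{proof}

\section{Flat algebras from coverings of a graph}\label{cover}

Let $V$, $x$ and $\cT$ be as in Theorem \ref{A}, and let $k=V/xV$. Choose linear forms $l_1,\dots,l_4$ over $V$ that define four lines in general position in $\mathbb P^2_k$. Choose a quartic form $Q$ that vanishes at none of their six intersection points. The scheme
\[
\{l_1l_2l_3l_4=xQ\}\subseteq\mathbb P^2_V
\]
is regular along its closed fiber. That fiber consists of the four lines, each with self-intersection $-3$. Blow up six smooth points of the fiber on each line. The strict transforms of the lines are smooth rational curves of self-intersection $-9$, with normal crossings and dual graph $K_4$. Let $\widehat Y$ be the formal completion of the surface along their union.

For an edge of $K_4$, consider the open subset of $\widehat Y$ obtained by deleting the two curves that miss the corresponding node. Take one copy of it for each edge of $\cT$ lying over the given edge. Glue the copies belonging to edges with a common vertex along the open set obtained by deleting all the curves except the one for that vertex. The result is a formal scheme $\cY$ over $V$ that is locally isomorphic to $\widehat Y$. Its reduced subscheme is a nodal curve $E=\sum_{w\in\cT}E_w$ with dual graph $\cT$. Each $E_w$ is a projective line with three nodes on it. For $F\subseteq\cT$ we write $E_F=\sum_{w\in F}E_w$, and we write $\one_F$ for the characteristic function of $F$.

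\begin{defn}
For a bounded function $a:\cT\to\mathbb Z$, put
\[
\cO(a)=\cO_{\cY}\Bigl(-\sum_wa(w)E_w\Bigr),\qquad B_a=H^0(\cY,\cO(a)).
\]
We identify integers with constant functions, and we set $B=B_{\cT}=B_0=H^0(\cY,\cO_{\cY})$.
\end{defn}

The degree of $\cO(a)$ on $E_w$ is
\[
\Delta a(w)=9a(w)-\sum_{i=1}^3a(\tau_iw).
\]
In particular, the ideal sheaf $\cO(1)$ of $E$ has degree $6$ on each component.

\begin{lem}\label{vanish}
\begin{enumerate}
\item[(a)] A line bundle on $E_F$ of degree at least $2$ on each component has $H^1=0$.
\item[(b)] If $\Delta a\ge2$, then $H^1(\cY,\cO(a))=0$.
\item[(c)] If $a\le0$, then $B_a=B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On each component $H^1$ vanishes, and the values of a section at the three nodes can be prescribed. Now use the exact sequence given by the normalization of $E_F$.

(b) By (a), $H^1(E,\cO(a+j)|_E)=0$ for all $j\ge0$. So the sheaves $\cO(a)/\cO(a+j)$ have no $H^1$, and the transition maps on their global sections are surjective. Pass to the inverse limit, using \cite[$0_{\rm III}$, 13.3.1]{EGA}.

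(c) Let $s\in B_a$. Let $a'(w)$ be the minimum of $0$ and the order of $s$ along $E_w$, so that $s\in B_{a'}$. If $a'\neq0$, choose $w$ where $a'$ is least. Then $\Delta a'(w)\le6a'(w)<0$. So $s$, as a section of $\cO(a')$, vanishes on $E_w$. This contradicts the definition of $a'(w)$.
\end{proof}

\begin{defn}
An element $f\in B_a$ has \emph{type} $a$ if the induced section of $\cO(a)|_E$ vanishes at no node. We write $Z(f)$ for the zero set of this section. It meets each $E_w$ in a finite set, which is empty if $\Delta a(w)=0$. Two elements $f,g$ of given types are \emph{coprime} if $Z(f)\cap Z(g)=\emptyset$.

Let $\cP$ be the set of bounded functions $a\ge1$ such that every value of $\Delta a$ is either $0$ or at least $3$, and no two zeros of $\Delta a$ are adjacent.
\end{defn}

The set $\cP$ is closed under addition. If $a$ is any bounded function, then $a+N\in\cP$ for all large $N$.

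\begin{lem}\label{generic}
Let $a\in\cP$, and let $\Sigma$ be a set of closed points of $E$ that meets each component in a finite set. Then there is an element $f$ of type $a$ with $Z(f)\cap\Sigma=\emptyset$.
\end{lem}

\begin{proof}
The components where $\cO(a)$ has degree $0$ are pairwise disjoint. Choose a nowhere vanishing section on each, and choose nonzero values at all the remaining nodes. On any other component the degree is at least $3$, so the values of a section at any four points can be prescribed. As $k$ is infinite, some section has the chosen values at the three nodes and does not vanish on $\Sigma$. These sections glue to a section on $E$. It lifts to $\cY$ because $H^1(\cY,\cO(a+1))=0$.
\end{proof}

The divisor of $x$ on the blown-up surface is the sum of the four strict transforms and the exceptional curves. So $x$ has type $1$. Fix an element $y$ of type $1$ coprime to $x$, and put $I=(x,y)B$. Since $B$ is complete for the filtration by the ideals $B_j$, it is an algebra over $A=V[[y]]$.

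\begin{prop}\label{flat}
The sequence $x,y$ is regular on $B$, and $B$ is faithfully flat over $A$. Moreover, $IB_j=B_{j+1}$ for $j\ge2$.
\end{prop}

\begin{proof}
The sections $x,y$ generate $\cO(1)$, so there are exact Koszul sequences
\begin{equation}\label{koszul}
0\to\cO(j-1)\to\cO(j)^{\oplus2}\xrightarrow{(x,\,y)}\cO(j+1)\to0 .
\end{equation}
For $j\ge2$, Lemma \ref{vanish}(b) gives $IB_j=B_{j+1}$. For $j=0$, Lemma \ref{vanish}(c) shows that every relation on $x,y$ in $B$ is a multiple of the Koszul relation. Also $IB\subseteq B_1\ne B$.

On each $E_w$ the sections $x,y$ have nonconstant ratio. So the initial form of a nonzero element of $A$ is nonzero on every $E_w$. As $\cY$ is regular, it follows that $B$ is torsion-free over $A$, and that $x,y$ is a regular sequence. A prime $\mathfrak p$ of $A$ is principal or maximal, so $\Tor_1^A(A/\mathfrak p,B)=0$ for all $\mathfrak p$. Hence $B$ is flat, and it is faithfully flat because $IB\neq B$.
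\end{proof}

\section{Robustness and amenability}\label{amen}

We keep the notation of \S\ref{cover} and begin with the amenable case.

\begin{prop}\label{amenable-case}
If $\cT$ is amenable, then $B$ is a robust $A$-algebra.
\end{prop}

\begin{proof}
Fix $N\ge3$ and $\epsilon>0$, and choose $F$ as in the definition of amenability. Put
\[
a(w)=\max\{1,\ N+1-\operatorname{dist}(w,F)\},\qquad F_j=\{w:a(w)>j\}.
\]
Then $F=F_N\subseteq\dots\subseteq F_1$ and $|F_1|\le(1+\epsilon)|F|$. The module $M=B_1/B_a$ is killed by $I^N$. Let $M_j$ be the image of $B_j$ in $M$. We claim that
\begin{equation}\label{layers}
M_j/M_{j+1}\cong H^0(E_{F_j},\cO(j))\qquad(1\le j\le N).
\end{equation}

Any bounded function $a'\ge1$ that changes by at most $1$ along each edge has $\Delta a'\ge6a'-3\ge3$. Lemma \ref{vanish}(b) therefore applies to all the sheaves in the sequence
\[
0\to\cO(\max(a,j+1))\to\cO(\max(a,j))\oplus\cO(j+1)\to\cO(j+\one_{F_j})\to0 .
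\]
This sequence is exact, even at the nodes, because no edge joins a vertex with $a\le j$ to a vertex with $a\ge j+2$. Hence $(B_a\cap B_j)+B_{j+1}=B_{j+\one_{F_j}}$. The quotient of $B_j$ by this submodule is the right side of \eqref{layers}, which proves the claim.

Let $n_j\le\frac32|F_j|$ be the number of edges with both ends in $F_j$. By Lemma \ref{vanish}(a), the space in \eqref{layers} has dimension $(6j+1)|F_j|-n_j$. Measuring lengths over $V$, we get
\[
\ell(M)\ge\sum_{j=1}^N\bigl(6j-\tfrac12\bigr)|F|\ge3N^2|F| .
\]

Next, $M_3\subseteq IM\subseteq M_2$ by Proposition \ref{flat}. Restrict \eqref{koszul}, with $j=1$, to $E_{F_2}$. Since $B_1$ maps onto $H^0(E_{F_2},\cO(1))$, we obtain $M_2/IM\cong H^1(E_{F_2},\cO)$. This space has dimension $n_2-|F_2|+c$, where $c$ is the number of connected components of $F_2$. As $\cT$ is infinite and connected, each of these components contains a vertex with a neighbor outside $F_2$. Such a vertex is not in $F$, so $c\le|F_2|-|F|$. Therefore
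\[
\ell(M/IM)\le(7|F_1|-n_1)+(n_2-|F|)\le(6+7\epsilon)|F| .
\]
By \eqref{lengthbound}, and because $\epsilon$ is arbitrary, $\cL_I(B/I^N)\ge N^2/2$.

Now $B/I^{mt}$ is a quotient of $B/(I_t)^m$, which is filtered by $\binom{m+1}2$ quotients of $B/I_t$. So $m^2t^2/2\le\binom{m+1}2\cL_I(B/I_t)$. Letting $m\to\infty$ shows that $x,y$ is a Q-sequence in $B$.

Finally let $f,g$ be any system of parameters of $A$. Put $J=(f,g)A$ and $J_t=(f^t,g^t)A$, and choose $T$ with $x^T,y^T\in J_t$. The $A$-module $J_t/(x^T,y^T)$ has length $T^2-t^2\ell(A/J)$. Base change of composition series from $A$ to $B$ gives
\[
T^2=\cL_I(B/I_T)\le\bigl(T^2-t^2\ell(A/J)\bigr)+\cL_{JB}(B/J_tB)\,\ell(A/J).
\]
Hence $\cL_{JB}(B/J_tB)\ge t^2$.
\end{proof}

For the converse, fix a rank function $\rho$ for $B$ and $I$. For coprime $f,g$ with types in $\cP$, put
\[
e(f,g)=\inf_{s,t\ge1}\frac{\rho\bigl(B/(f^s,g^t)\bigr)}{st}.
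\]
The proof of the next lemma shows that these modules lie in $\mathcal C$. Clearly $e(f,g)=e(g,f)$. The numerator is subadditive in each of $s$ and $t$, so the infimum is also the iterated limit $\lim_t\lim_s$.

\begin{lem}\label{measure}
Let $g$ have type $a'\in\cP$. There is a measure $\mu_g$ on $\cT$, vanishing on the zero set of $\Delta a'$, such that
\[
e(f,g)=\int a\,d\mu_g
\]
for every $a\in\cP$ and every $f$ of type $a$ that is coprime to $g$.
\end{lem}

\begin{proof}
Fix $t$, and let $C\subseteq\cY$ be the zero scheme of $g^t$ as a section of $\cO(ta')$. It is a disjoint union of formal curves, one through each point $P\in Z(g)$. So $\widetilde B=H^0(C,\cO_C)$ is a product of one-dimensional local rings $\widetilde B_P$. A local equation $\pi_P$ of $E$ is a nonzerodivisor in $\widetilde B_P$. Put $\pi=(\pi_P)_P$, and note that $I\widetilde B=\pi\widetilde B$. Consider the exact sequences
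\[
0\to\cO(j-ta')\xrightarrow{g^t}\cO(j)\to\pi^j\cO_C\to0 .
\]
For $j=0$, Lemma \ref{vanish}(c) shows that $\overline B=B/g^tB$ is a subring of $\widetilde B$. For large $j$, Lemma \ref{vanish}(b) shows that
\begin{equation}\label{conductor}
\pi^j\widetilde B\subseteq\overline B .
\end{equation}
Fix such a $j$. If $f$ has type $a$ and is coprime to $g$, then its image in $\widetilde B_P$ is a unit times $\pi_P^{a(w)}$, where $P\in E_w$. By \eqref{conductor}, $f^s\overline B$ contains a power of $I\overline B$, so $B/(f^s,g^t)\in\mathcal C$.

Choose $z$ of type $1$ coprime to $g$. Then $z\widetilde B=\pi\widetilde B$. For $W\subseteq\cT$, let $\overline B_W$ be the projection of $\overline B$ to $\prod_{P\in E_W}\widetilde B_P$, and put
\[
m_t(W)=\lim_{s\to\infty}\frac1s\,\rho(\overline B_W/z^s\overline B_W).
\]
The limit exists by subadditivity. It is $0$ if $\Delta a'$ vanishes on $W$.

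Let $W_1,\dots,W_r$ be any partition of $\cT$ such that $a$ has a constant value $a_i$ on each $W_i$. We claim that
\begin{equation}\label{sum}
\lim_{s\to\infty}\frac1s\,\rho\bigl(B/(f^s,g^t)\bigr)=\sum_ia_i\,m_t(W_i).
\end{equation}
Put $B'=\bigoplus_i\overline B_{W_i}$, a finitely generated $B$-module. By \eqref{conductor},
\[
B'\cong z^jB'\subseteq\overline B\subseteq B',
\]
and the quotients $B'/\overline B$ and $\overline B/z^jB'$ lie in $\mathcal C$. For either inclusion $N'\subseteq N$ we have $\rho(N/f^sN)\le\rho(N'/f^sN')+\rho(N/N')$. Hence $\rho(\overline B/f^s\overline B)$ and $\rho(B'/f^sB')$ differ by a bounded function of $s$. For large $s$, \eqref{conductor} also gives
\[
z^{a_is+j}\,\overline B_{W_i}\subseteq f^s\,\overline B_{W_i}\subseteq z^{a_is-j}\,\overline B_{W_i}.
\]
Since $\rho$ is additive on direct sums, \eqref{sum} follows.

Taking $f=z$ in \eqref{sum} shows that $\sum_im_t(W_i)=m_t(\cT)$ for every finite partition. So $m_t$ is a measure. Also $m_t(\cT)\le t\,m_1(\cT)$. Let $\mu_g$ be the limit of $m_t/t$ along a nonprincipal ultrafilter. Dividing \eqref{sum} by $t$ and passing to this limit proves the lemma.
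\end{proof}

\begin{prop}\label{invariant}
The measure $\mu=\mu_y$ is invariant under $\tau_1,\tau_2,\tau_3$, and $\mu(\cT)=e(x,y)$.
\end{prop}

\begin{proof}
The last statement is Lemma \ref{measure} with $f=x$.

Let $(f,g)$ and $(f',g')$ be two coprime pairs, both of types $(a,a')\in\cP\times\cP$. By Lemma \ref{generic} there is $f''$ of type $a$ that is coprime to both $g$ and $g'$. Lemma \ref{measure} and the symmetry of $e$ give
\[
e(f,g)=e(f'',g)=e(f'',g')=e(f',g').
\]
Denote this number by $\langle a,a'\rangle$. It is symmetric, and it is additive in each variable by Lemma \ref{measure}. Every bounded function is a difference of elements of $\cP$. So $\langle\ ,\ \rangle$ extends to a symmetric biadditive form on all bounded integer-valued functions. If $g$ has type $a'\in\cP$, then $\langle\one_W,a'\rangle=\mu_g(W)$. In particular, $\mu(W)=\langle\one_W,1\rangle$.

We claim that the form has the following locality property.
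\begin{enumerate}
\item[$(*)$] If no two vertices of $W$ are adjacent, and $a'$ is a bounded function with $\Delta a'=0$ on $W$, then $\langle\one_W,a'\rangle=0$.
\end{enumerate}
For $a'\in\cP$ this is part of Lemma \ref{measure}. In general, put $a_0=3-2\cdot\one_W$. Then $\Delta a_0=0$ on $W$ and $\Delta a_0\ge18$ off $W$. So $a_0$ and $a'+Na_0$ lie in $\cP$ for large $N$, and $(*)$ holds for both of them. It therefore holds for $a'$.

Now suppose that distinct vertices of $W$ are at distance at least $4$, and put $W'=\tau_iW$. The sets $W$ and $W'$ are disjoint, and neither contains adjacent vertices. Each vertex of either set has exactly one neighbor in the other. Hence $\Delta(1+6\cdot\one_{W'})$ vanishes on $W$, and $\Delta(1+6\cdot\one_W)$ vanishes on $W'$. By $(*)$,
\[
\mu(W)=-6\langle\one_W,\one_{W'}\rangle=\mu(W').
\]
Since $\cT$ is trivalent, a greedy coloring writes every subset of $\cT$ as a finite disjoint union of such sets $W$. So $\mu$ is invariant.
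\end{proof}

\begin{thm}\label{main-amen}
The faithfully flat $A$-algebra $B_{\cT}$ is robust if $\cT$ is amenable. Otherwise $\fh^2_{x,y}(B_{\cT})=0$.
\end{thm}

\begin{proof}
The first statement is Proposition \ref{amenable-case}. Suppose that $\fh=\fh^2_{x,y}(B)>0$, and choose $\rho$ as in Proposition \ref{duality}. The module $B/I_{st}$ is filtered by $st$ quotients of $B/(x^s,y^t)$. So $\rho(B/(x^s,y^t))\ge\fh st$, and $e(x,y)\ge\fh>0$. By Proposition \ref{invariant}, $\cT$ carries a nonzero invariant measure. Hence $\cT$ is amenable.
\end{proof}

For the trivalent tree one does not need F{\o}lner's theorem. Its vertices are the reduced words in the $\tau_i$. Let $W_i$ be the set of words that begin with $\tau_i$. Then $\tau_iW_i$ is the complement of $W_i$, so $\mu(W_i)=\mu(\cT)/2$. The three sets $W_i$ are disjoint, which forces $\mu=0$.

\begin{cor}\label{finitetype}
There is a finitely generated solid $A$-algebra that is not robust.
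\end{cor}

\begin{proof}
Let $\cT$ be the tree. Some $B/I_t$ has a filtration by fewer than $t^2$ quotients of $B/I$. This is expressed by finitely many identities, so it also holds in a finitely generated $A$-subalgebra $S\subseteq B$. We have $B\otimes_SH^2_{(x,y)}(S)=H^2_{(x,y)}(B)\ne0$, so $S$ is solid.
\end{proof}

\section{Comparison with solid closure in dimension two}\label{solid}

Corollary \ref{finitetype} shows that the next theorem must use the linearity of the forcing equations.

\begin{thm}\label{main-solid}
Let $R$ be a complete local domain of dimension two that contains a field, and let $S$ be a generic forcing algebra over $R$. Then $S$ is solid if and only if it is robust.
\end{thm}

We need three lemmas. In them, $A=K[[x,y]]$ for a field $K$, and $\ord$ is the order function of $\fn=(x,y)A$. The ring $R$ is any $A$-algebra that is finite and free, with $1$ as part of a basis. We write $L_1,\dots,L_a\in R[Z_1,\dots,Z_b]$ for the entries of $\alpha Z-u$.

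A \emph{short filtration of type $(t,h,\nu)$}, where $1\le h<t^2$ and $\nu\ge1$, consists of polynomials $s_1,\dots,s_h\in R[Z]$ with $s_h=1$, together with expressions of $xs_i$ and $ys_i$ as $R[Z]$-linear combinations of
\[
s_1,\dots,s_{i-1},\quad x^t,\ y^t,\quad L_1,\dots,L_a .
\]
We require that the $s_i$ and all the coefficients have degree at most $\nu$ in $Z$. A short filtration exists whenever $x,y$ is not a Q-sequence in the forcing algebra.

The first lemma is a quantitative form of the substitution argument in \cite[Theorem 6.1]{HZ18}. The exponent $[q]$ denotes entrywise $q$th powers.

\begin{lem}\label{substitute}
Let $K$ have characteristic $p>0$, and suppose that there is a short filtration of type $(t,h,\nu)$. If $q$ is a power of $p$ and $0\ne c\in A$ satisfies $c\,u^{[q]}\in\alpha^{[q]}R^b$, then
\[
\ord c\ge q/(2th\nu).
\]
\end{lem}

\begin{proof}
Write $c\,u^{[q]}=\alpha^{[q]}v$. Let $\varphi:R[Z]\to R[1/c]$ be the ring homomorphism that is the $q$th power map on $R$ and sends $Z_j$ to $v_j/c$. It kills every $L_l$, and $c^\nu\varphi(f)\in R$ whenever $\deg f\le\nu$.

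Put $r_i=c^{i\nu}\varphi(s_i)\in R$. Apply $\varphi$ to the expressions for $xs_i$ and $ys_i$, and multiply by $c^{i\nu}$. This gives
\[
I_q\,r_i\subseteq(r_1,\dots,r_{i-1})R+I_{tq}R,\qquad r_h=c^{h\nu}.
\]
Consequently
\[
\ell(R/I_{tq}R)\le h\,\ell(R/I_qR)+\ell\bigl(R/(I_{tq},c^{h\nu})R\bigr).
\]
Divide by the rank of $R$ over $A$. Since $\fn^{2tq}\subseteq I_{tq}$, and $\ell(A/(\fn^m,g))\le m\ord g$ for $g\neq0$, we get
\[
t^2q^2\le hq^2+2tq\cdot h\nu\ord c.
\]
As $h<t^2$, the lemma follows.
\end{proof}

Let $S_n$ be the quotient of $R[Z]_{\le n}$ by $\sum_lL_lR[Z]_{\le n-1}$. Multiplication induces maps $S_m\times S_n\to S_{m+n}$. Put
\[
\kappa_n=\min\{\ord\mu(1):\mu\in\Hom_A(S_n,A)\}\in\mathbb N\cup\{\infty\}.
\]
The next lemma is where dimension two is essential.

\begin{lem}\label{super}
For all $m,n$ we have $\kappa_{m+n}\ge\kappa_m+\kappa_n$.
\end{lem}

\begin{proof}
Write $(-)^*=\Hom_A(-,A)$. Since $A$ is regular of dimension two, $S_n^{**}$ is free, with dual $S_n^*$. So the image of $1$ in $S_n^{**}$ lies in $\fn^{\kappa_n}S_n^{**}$, where $\fn^\infty=0$. Given $\mu\in S_{m+n}^*$, the bilinear form $(f,g)\mapsto\mu(fg)$ extends to $S_m^{**}\times S_n^{**}$. Its value at $(1,1)$ therefore lies in $\fn^{\kappa_m+\kappa_n}$.
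\end{proof}

The third lemma uses the trace map that appears in Fedder's criterion \cite{Fed83}.

\begin{lem}\label{frob}
Let $K$ have characteristic $p>0$. Suppose that the matrix of coefficients of $Z_1,\dots,Z_r$ in $L_1,\dots,L_r$ has determinant $\delta$ with $0\neq\delta\in A$, and that $\delta L_l\in\sum_{i\le r}RL_i$ for all $l$. Let $\lambda:S_n\to R$ be $R$-linear with $\lambda(1)=c$, where $0\neq c\in A$. Then
\[
\kappa_{np}\le p\ord(\delta c).
\]
\end{lem}

\begin{proof}
The ring $R[Z]$ is free over $R[Z^p]=R[Z_1^p,\dots,Z_b^p]$ on the monomials with all exponents less than $p$. Let $T:R[Z]\to R[Z^p]$ take the coefficient of $(Z_1\cdots Z_b)^{p-1}$. It lowers degree by at least $b(p-1)$.

Define an $R$-linear map $\lambda'$ on the elements of $R[Z^p]$ of degree at most $np$ by $\lambda'(Z^{p\beta})=\lambda(Z^\beta)^p$. For $|\beta|<n$ we have $\lambda'(L_l^pZ^{p\beta})=\lambda(L_lZ^\beta)^p=0$. Put
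\[
H=(L_1\cdots L_rZ_{r+1}\cdots Z_b)^{p-1},\qquad\Lambda(f)=\lambda'(T(Hf))\quad(\deg f\le np).
\]
If $i\le r$ and $\deg f<np$, then $T(HL_if)$ is $L_i^p$ times an element of $R[Z^p]$ of degree at most $(n-1)p$. So $\Lambda(L_if)=0$. As $\delta$ is a nonzerodivisor on $R$, the same holds for every $L_l$. Thus $\Lambda$ is an $R$-linear map $S_{np}\to R$.

For degree reasons, $T(H)$ depends only on the linear parts of the $L_i$. For $b$ linear forms with coefficient matrix $\Gamma$, the coefficient of $(Z_1\cdots Z_b)^{p-1}$ in the $(p-1)$st power of their product is $(\det\Gamma)^{p-1}$; compare \cite{Gly98}. Indeed, it suffices to check this polynomial identity for invertible $\Gamma$ over $\overline{\mathbb F}_p$. There $\mathrm{GL}_b$ acts on the socle of $\overline{\mathbb F}_p[Z]/(Z_1^p,\dots,Z_b^p)$ by a character, and the diagonal matrices show that this character is $\det^{p-1}$.

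Hence $T(H)=\delta^{p-1}$ and $\Lambda(1)=\delta^{p-1}c^p$. Compose $\Lambda$ with an $A$-linear retraction $R\to A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-solid}]
Robust algebras are solid. Conversely, let $\lambda:S\to R$ be $R$-linear with $\lambda(1)\ne0$, and suppose that some system of parameters $x,y$ is not a Q-sequence in $S$. Fix a short filtration, of type $(t,h,\nu)$. Choose a coefficient field $K$, so that $R$ is finite over $A=K[[x,y]]$. Both $\lambda$ and the short filtration survive base change to a module-finite extension domain of $R$. We may therefore assume that $R$ is normal, and hence free over $A$.

If $K$ has characteristic $p$, scale $\lambda$ so that $0\ne\lambda(1)\in A$. Applying $\lambda$ to the elements $L_l^q$ gives $\lambda(1)u^{[q]}\in\alpha^{[q]}R^b$ for every power $q$ of $p$. This contradicts Lemma \ref{substitute}.

Now let $K$ have characteristic $0$. We may assume that the fraction field of $R$ is Galois over that of $A$, with group $G$. Put $\Tr=\sum_{\sigma\in G}\sigma$. Choose an $A$-basis $e_1=1,e_2,\dots,e_m$ of $R$. Clearing denominators in the dual basis gives $e'_j\in R$ and $0\ne\theta\in A$ with
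\begin{equation}\label{dualbasis}
\Tr(e_ie'_j)=\begin{cases}\theta&\text{if }i=j,\\0&\text{if }i\ne j.\end{cases}
\end{equation}

\emph{Step 1: the conjugate system.} Take one set of variables $Z^{(\sigma)}$ for each $\sigma\in G$, and consider the system of all the equations
\[
\sigma(\alpha)Z^{(\sigma)}-\sigma(u)=0 .
\]
From now on $S_n$ and $\kappa_n$ refer to this larger system. Define an $R$-linear functional on its forcing algebra by
\[
\widetilde\lambda\Bigl(\prod_\sigma(Z^{(\sigma)})^{\beta_\sigma}\Bigr)=\prod_\sigma\sigma\bigl(\lambda(Z^{\beta_\sigma})\bigr).
\]
Then $c=\widetilde\lambda(1)$ is a nonzero element of $A$.

Since $\lambda(1)\neq0$, the system $\alpha Z=u$ is solvable over the fraction field of $R$. Choose a nonzero minor $\delta_1$ of $\alpha$ of the largest possible size. By Cramer's rule, $\delta_1$ times any one of the equations is an $R$-linear combination of the equations in the rows of this minor. Using the conjugate minors, we see that the larger system satisfies the hypothesis of Lemma \ref{frob} after reordering, with $\delta=\prod_\sigma\sigma(\delta_1)\in A$. Fix an integer
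\[
n>4th\nu\ord(\delta c).
\]

\emph{Step 2: reduction to characteristic $p$.} In terms of the basis $e_i$, the following data amount to finitely many elements of $A$:
\begin{itemize}
\item the multiplication table of $R$ and the action of $G$;
\item the elements $e'_j$, $\theta$, $\delta$, $c$ and the entries of $\alpha$ and $u$;
\item the short filtration and the relations supplied by Cramer's rule;
\item the values of $\widetilde\lambda$ on the monomials of degree at most $n$.
\end{itemize}
The properties we shall use are these: $R$ is a commutative $A$-algebra on which $G$ acts by algebra automorphisms; $\Tr(R)\subseteq A$; \eqref{dualbasis} holds; the identities of the short filtration hold; and the hypotheses of Lemma \ref{frob} hold for the larger system and $\widetilde\lambda|_{S_n}$. Apart from the nonvanishing of $\theta,\delta,c$, they form a finite system of polynomial equations with coefficients in $\mathbb Z[x,y]$.

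By Artin approximation \cite[Theorem 1.10]{Art69}, this system has a solution in the Henselization of $K[x,y]$ at the origin in which $\theta,\delta,c$ have the same orders as before. The new solution lies in an \'etale neighborhood of the origin, which can be defined over a finitely generated subring $D\subseteq K$. Enlarging $D$, we may assume that the solution lies in $D[[x,y]]$. We may also assume that $D$ contains the inverse of a nonzero coefficient of the initial form of each of $\theta,\delta,c$, and the inverse of every prime up to $4th\nu\ord\theta$.

Reduce modulo a maximal ideal of $D$. We obtain data with all the listed properties over $\mathbb F[[x,y]]$, where $\mathbb F$ is a finite field of characteristic
\[
p>4th\nu\ord\theta .
\]
The orders of $\theta,\delta,c$ are unchanged. We keep the same notation for the new data.

\emph{Step 3: the contradiction.} Lemmas \ref{super} and \ref{frob} give $n\kappa_p\le\kappa_{np}\le p\ord(\delta c)$. So there is an $A$-linear map $\mu:S_p\to A$ with $\ord\mu(1)<p/(4th\nu)$. Define $\widetilde\mu:S_p\to R$ by
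\[
\widetilde\mu(f)=\sum_j\mu(e_jf)e'_j .
\]
By \eqref{dualbasis}, $\Tr(r\widetilde\mu(f))=\theta\mu(rf)$ for all $r\in R$. The trace form is nondegenerate, again by \eqref{dualbasis}, so $\widetilde\mu$ is $R$-linear.

Put $w=\widetilde\mu(1)$. The $p$th powers of the equations vanish in $S_p$. Applying $\widetilde\mu$ to them gives
\[
w\,\sigma(u)^{[p]}\in\sigma(\alpha)^{[p]}R^b\qquad\text{for all }\sigma\in G .
\]
Apply $\sigma^{-1}$ and sum over $\sigma$. Since $\Tr(w)=\theta\mu(1)$, we obtain
\[
\theta\mu(1)\,u^{[p]}\in\alpha^{[p]}R^b .
\]
But $\ord(\theta\mu(1))<p/(2th\nu)$. This contradicts Lemma \ref{substitute}.
\end{proof}

\begin{cor}\label{closures}
Let $R$ be a Noetherian ring of dimension at most two that contains a field.
\begin{enumerate}
\item[(a)] For all finitely generated modules $N\subseteq M$ we have $N^\blacksquare=N^\bigstar$. If $R$ is a complete local domain, both equal $N^\square$.
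\item[(b)] Robust closure persists under every homomorphism from a Noetherian ring to $R$.
\item[(c)] If $R$ is a complete local domain, the tensor product of two robust generic forcing algebras over $R$ is robust.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main-solid} also holds in dimensions $0$ and $1$. Dimension $0$ is trivial. In dimension $1$, let $x$ be a parameter and suppose that $H^1_{(x)}(S)\ne0$. Then $x$ is a nonzerodivisor and a nonunit in the Noetherian ring $S/H^0_{(x)}(S)$. Localizing at a minimal prime of $x$ and counting lengths shows that $x$ is a Q-sequence.

(a) We may assume that $R$ is a complete local domain. The theorem gives $N^\square=N^\bigstar$, and solid closure is idempotent.

(b) Over any Noetherian ring, robust closure is contained in solid closure, and solid closure is persistent. Now apply (a) to $R$.

(c) The tensor product is a generic forcing algebra for the direct sum of the two modules. It is solid, as one sees by multiplying the two functionals. Hence it is robust.
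\end{proof}

\section{Questions and related problems}\label{qu}

We close with three questions that our methods do not decide.

\begin{question}
Is the content of two elements of a commutative ring always $0$ or $1$? This holds in characteristic $p>0$ by \cite[Theorem 3.9]{HH09}. Theorem \ref{main-amen} shows that it holds for the algebras $B_{\cT}$ in every characteristic.
\end{question}

\begin{question}
The proof of Corollary \ref{finitetype} is not effective, because Proposition \ref{duality} uses the Hahn--Banach theorem. What is the least dimension of a finitely generated solid $A$-algebra that is not robust? When $\cT$ is the tree, how fast does $\cL_I(B_{\cT}/I_t)$ grow? In the terminology of \cite{Jia26}, the second question asks for the size of $I$.
\end{question}

\begin{question}
Does Corollary \ref{closures}(c) hold for arbitrary robust algebras in dimension two? Theorem \ref{main-amen} suggests describing robustness by an invariant measure. A positive answer might then come from forming product measures.
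\end{question}

\end{document}
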